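\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Sharp Freeness Theorem for $RO(\Z/2)$-graded Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the $RO(\Z/2)$-graded cohomology of an arbitrary $\Z/2$-CW complex, with coefficients in $\underline{\Z/2}$, to be free over the cohomology of a point, together with a formula for the degrees of the generators. The formula is evaluated in closed form for all Grassmann manifolds and flag manifolds of representations. We also determine the finite groups for which all finite complexes of representation cells have free cohomology with constant mod $\ell$ coefficients.
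\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The mod 2 cohomology of a space always has a basis, and for a Grassmann manifold the Schubert cells give the degrees of the basis elements. For a space with an involution, the $RO(\Z/2)$-graded cohomology need not have a basis. When it has one, the degrees can differ from those of the cells.

Following work of Ferland and Lewis \cite{FL} on even dimensional cells, Kronholm \cite{K} stated that connected, locally finite, finite dimensional $\Rep(\Z/2)$-complexes have free cohomology with $\underline{\Z/2}$ coefficients. Hogle and May \cite{HM} repaired the proof, using May's structure theorem \cite{M}; see also \cite{DHM}. They extended the result to complexes with finitely many cells of each fixed-set dimension, and showed that it fails for some infinite wedges of spheres. The aim of this paper is to decide exactly when the cohomology is free, and where the generators lie.

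Let $X$ be a $\Z/2$-space. Write $U=\bigoplus_j H^j(X^{\Z/2})$ for the mod 2 cohomology of the fixed set and $H^*_B(X)$ for Borel cohomology. Restriction to the fixed set gives maps $\lambda_p\colon H^p_B(X)\to U^{\le p}$, whose images $F_p$ increase with $p$. Put $F=\bigcup_p F_p$ and $F_p^f=F_p\cap U^{\ge f}$. The main result is the following.

\begin{thm*}
Let $X$ be any $\Z/2$-CW complex. Then $H^{*,*}(X;\underline{\Z/2})$ is a free $H^{*,*}(pt;\underline{\Z/2})$-module if and only if
\begin{enumerate}
\item[(I)] every $\lambda_p$ is injective, and
\item[(D)] for every $f$, the projection $F\to U^{\le f}$ is surjective.
\end{enumerate}
In that case the number of generators in degree $(p,p-f)$ is
\[ \dim\, F_p^f/(F_{p-1}^f+F_p^{f+1}). \]
Every $\Rep(\Z/2)$-complex satisfies \textup{(I)}. It satisfies \textup{(D)} if, for each $f$, its cells of fixed-set dimension $f$ have bounded dimension.
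\end{thm*}

\noindent The number of cells is unrestricted, and no weaker condition on their degrees forces freeness. For finite complexes, the equivalence of freeness with (I) already follows from \cite{M}; see \cite[\S3]{HM}.

The degrees of the generators for the Grassmann manifolds $G_m(\R^{n,b})$ were left open in \cite{K}, which treats projective spaces and a few other cases. Dugger \cite{D2} computed the cohomology of the infinite Grassmannians of a complete universe. Hogle found formulas for $G_m(\R^{n,1})$ and $G_2(\R^{n,2})$ in \cite{H1}. In \cite{H2} he computed further small cases and recorded that the general case was unknown. We settle it here. One may assume $1\le b\le n/2$. A bracket $[\,\cdot\,]$ around a statement is $1$ if the statement holds and $0$ otherwise.

\begin{thm*}
The module $H^{*,*}(G_m(\R^{n,b}))$ has one free generator for each word $u=u_1\cdots u_n$ with $m$ ones and $n-m$ twos. Its degree is $(p(u),q(u))$, where
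\begin{align}
p(u)&=\sum_{i=1}^{2b-1}[u_i>u_{i+1}]+\sum_{i=1}^{2b-2} i\,[u_i>u_{i+2}]+\sum_{i=2b}^{n-1} i\,[u_i>u_{i+1}],\label{eq:p}\\
q(u)&=\sum_{i=1}^{2b-1}[u_i>u_{i+1}]+\sum_{i=1}^{2b-2}\Big\lfloor \frac i2\Big\rfloor[u_i>u_{i+2}]+\sum_{i=2b}^{n-1} b\,[u_i>u_{i+1}].\label{eq:q}
\end{align}
\end{thm*}

\noindent The same formulas, applied to words in more letters, give the answer for all partial flag manifolds.

Section \ref{sec:prelim} fixes notation and compares the bigraded theory with Borel cohomology. The freeness theorem is proved in Section \ref{sec:free}, and Section \ref{sec:flags} treats Grassmann and flag manifolds. Section \ref{sec:groups} shows that the group cannot be changed in any essential way: all finite $\Rep(G)$-complexes have free cohomology with $\underline{\Z/\ell}$ coefficients if and only if a Sylow $\ell$-subgroup of $G$ has order at most $2$.

\section{Preliminaries}\label{sec:prelim}

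A \textbf{$\Rep(G)$-complex} is built from a discrete set $X^{(0)}$ of fixed points by forming $X^{(n)}$ from $X^{(n-1)}$ by attaching disks $D(V)$ of $n$-dimensional real representations along their boundaries. The \textbf{fixed-set dimension} of such a cell is $\dim V^G$. A $\Rep(G)$-complex is equivariantly homotopy equivalent to a $G$-CW complex of the same dimension. (In \cite{K}, free orbits are allowed in $X^{(0)}$. Section \ref{sec:free} uses only that $G$ preserves each path component, so it covers the connected complexes of \cite{K} as well.)

Until Section \ref{sec:groups} we take $G=\Z/2$ and $k=\Z/2$. Coefficients are $\underline{k}$ for $H^{*,*}$ and $k$ for singular cohomology $H^*$. The representation $\R^{p,q}$ has dimension $p$ and contains $q$ copies of the sign representation. The ring $\M=H^{*,*}(pt)$ is the sum of the \textbf{top cone} $k[\rho,\tau]$ and the \textbf{bottom cone}, which has basis $\theta/\rho^i\tau^j$ for $i,j\ge0$. Here $\rho$, $\tau$ and $\theta$ have degrees $(1,1)$, $(0,1)$ and $(0,-2)$. We have $\rho\theta=\tau\theta=0$, and any two elements of the bottom cone have product zero. See \cite{D1,M} for this and the other standard facts below.

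The cofiber sequence $G_+\to S^0\to S^{1,1}$ gives the forgetful sequence of \cite{AM},
\begin{equation}\label{eq:forget}
\cdots\to H^{p-1,q}(X)\xrightarrow{\rho}H^{p,q+1}(X)\xrightarrow{\psi}H^p(X)\xrightarrow{\partial}H^{p,q}(X)\to\cdots .
\end{equation}
Its maps are $H^{*,*}(X)$-linear. For a point, $\partial(1)=\theta$ when $q=-2$.

\textbf{Borel cohomology} $H_B^*(X)=H^*(X\times_GEG)$ is a module over $H^*(BG)=k[t]$, and
\[H^{*,*}(X\times EG)=H^*_B(X)[\tau^{\pm1}],\qquad \rho=\tau t .\]
The projection $X\times EG\to X$ thus gives maps $\beta\colon H^{p,q}(X)\to H_B^p(X)$. Since the action is free away from $X^G$, it also gives isomorphisms
\begin{equation}\label{eq:rel}
H^{p,q}(X,X^G)\cong H^p_B(X,X^G)\cong H^p(X/G,X^G)
\end{equation}
for all $q$. Setting $t=1$ identifies $H^p_B(X^G)=\bigoplus_{j\le p}H^j(X^G)t^{p-j}$ with $U^{\le p}$. This defines the maps $\lambda_p$ of the introduction, and $\lambda_{p+1}(tx)=\lambda_p(x)$. We write $\pi$ for the projection of $U$ onto a truncation $U^{\le j}$.

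\begin{lem}\label{lem:MV}
For $q\ge0$ and $f=p-q$ there is an exact sequence
\[0\to U^{\le f-2}/\pi F_{p-1}\to H^{p,q}(X)\xrightarrow{\beta}\lambda_p^{-1}(U^{\ge f})\to0 .\]
Multiplication by $\rho$ acts by the quotient map on the left and by $t$ on the right. Multiplication by $\tau$ acts by projection on the left and by inclusion on the right.
\end{lem}

\begin{proof}
By \eqref{eq:rel} there is an $\M$-linear Mayer--Vietoris sequence
\[\cdots\to U^{\le p-1}\to H^{p,q}(X)\to H_B^p(X)\oplus H^{p,q}(X^G)\to U^{\le p}\to\cdots.\]
We have $H^{p,q}(X^G)=\bigoplus_jH^j(X^G)\otimes\M^{p-j,q}$. For $q\ge 0$ this maps isomorphically onto the part of $U$ in degrees $p-q,\dots,p$. Using this for $p$ and $p-1$ gives the sequence. On the terms $U^{\le p}$, the element $\rho$ acts by inclusion and $\tau$ by the identity.
\end{proof}

\section{The Freeness Theorem}\label{sec:free}

We first check (I) and (D) in the cases of interest. By the Gysin sequence, $t$ is injective on $H_B^*(X)$ exactly when $H^*_B(X)\to H^*(X)$ is surjective. In that case $H^*(X)=H^*_B(X)/t$, and lifts of a homogeneous basis of $H^*(X)$ generate $H_B^*(X)$ over $k[t]$.

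\begin{lem}\label{lem:fd}
If $X$ is finite dimensional, then $F=U$, and \textup{(I)} holds if and only if $H_B^*(X)\to H^*(X)$ is surjective.
\end{lem}

\begin{proof}
By \eqref{eq:rel}, $\lambda_p$ is a bijection onto $U$ for $p>\dim X$. Since $\lambda_{p+1}t=\lambda_p$, condition (I) is then equivalent to the injectivity of $t$.
\end{proof}

\begin{lem}\label{lem:I}
Every $\Rep(\Z/2)$-complex $X$ satisfies \textup{(I)}.
\end{lem}

\begin{proof}
For $n\ge1$, the Thom isomorphism shows that $H_B^j(X^{(n)},X^{(n-1)})$ vanishes for $j<n$, and that for $j=n$ it maps isomorphically to the cellular cochain group $C^n$. In particular $H_B^j(X)\cong H_B^j(X^{(n)})$ for $j<n$.

A cellular cocycle $c\in C^n$ therefore defines a class in $H_B^n(X^{(n)})$. The obstruction to extending it lies in $H_B^{n+1}(X^{(n+1)},X^{(n)})\cong C^{n+1}$ and is the coboundary of $c$, which is zero. So the class extends to $X$ and lifts $[c]\in H^n(X)$. Classes in $H^0(X)$ lift because they are invariant. Thus $H_B^*(X)\to H^*(X)$ is surjective.

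The same holds for each skeleton, so $X^{(p+1)}$ satisfies (I) by Lemma \ref{lem:fd}. Since $H_B^p(X)\cong H_B^p(X^{(p+1)})$, the map $\lambda_p$ for $X$ is injective.
\end{proof}

\begin{lem}\label{lem:D}
Let $X$ be a $\Rep(\Z/2)$-complex whose cells of each fixed-set dimension have bounded dimension. Then $X$ satisfies \textup{(D)}.
\end{lem}

\begin{proof}
Given $f$, choose $N\ge1$ such that $Y=X^{(N)}$ contains all cells of fixed-set dimension at most $f$. Then $H^j(X^G)\to H^j(Y^G)$ is injective for $j\le f$.

Put $Y'=X^{(N+1)}$. By the previous proof, $H_B^*(Y')$ is generated over $k[t]$ by classes of degree at most $N$, which extend to $X$, and by classes from $H_B^{N+1}(Y',Y)$, which vanish on $Y$. So $H_B^*(X)$ and $H^*_B(Y')$ have the same image in $H_B^*(Y)$.

Let $y\in U^{\le f}$. By Lemma \ref{lem:fd}, its restriction to $(Y')^G$ comes from some class in $H^p_B(Y')$. Choose $v\in H_B^p(X)$ that agrees with this class on $Y$. Then $\lambda_p(v)$ and $y$ agree on $Y^G$, and hence $\pi\lambda_p(v)=y$.
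\end{proof}

Condition (I) alone produces a free submodule, and (D) controls the quotient. The use of $\theta$ to detect free submodules comes from \cite{M}.

\begin{prop}\label{prop:ses}
If $X$ satisfies \textup{(I)}, there is an exact sequence of $\M$-modules
\[0\to L\to H^{*,*}(X)\to Q\to0 .\]
Here $L$ is free with $\dim F_p^f/(F_{p-1}^f+F_p^{f+1})$ generators in degree $(p,p-f)$, and $Q^{p,q}\cong U^{\le p-q-2}/\pi F$ for all $p$ and $q$.
\end{prop}

\begin{proof}
By (I), $t$ is injective and $H^p(X)\cong F_p/F_{p-1}$. For $x\in H^{p,q}(X)$ put $\bar x=\lambda_p\beta(x)$. Then $\psi(x)$ is the class of $\bar x$ in $F_p/F_{p-1}$. Also $\bar x\in F_p^{p-q}$. For $q\ge0$ this is Lemma \ref{lem:MV}, and for $q<0$ we have $\bar x=0$ because $H^{p,q}(X^G)$ is $\tau$-power torsion.

For $0\le f\le p$, choose $B_{p,f}\subset F_p^f$ mapping bijectively to a basis of $F_p^f/(F_{p-1}^f+F_p^{f+1})$. These quotients are the graded pieces of the finite filtration of $F_p/F_{p-1}$ by the subspaces $F_p^f/F_{p-1}^f$. Hence $\bigcup_fB_{p,f}$ gives a basis of $H^p(X)$. By induction on $p$, the union of the $B_{p',f'}$ with $p'\le p$ and $f'\ge f$ is a basis of $F_p^f$.

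By Lemma \ref{lem:MV}, each $b\in B_{p,f}$ is $\bar x_b$ for some $x_b\in H^{p,p-f}(X)$. Let $L$ be free on the $x_b$, with the evident map $\Phi\colon L\to H^{*,*}(X)$ and cokernel $Q$.

We claim that $\Phi$ is injective. Any nonzero homogeneous element of $L$ has a nonzero multiple with all coefficients in the bottom cone. Multiplying further by $\rho$ and $\tau$, we reach an element $\theta x$, where $x$ is a nonempty sum of distinct $x_b$ of a single degree $(p,q)$. Put $f=p-q$. If $\theta x=\partial\psi(x)$ vanishes in $H^{p,q-2}(X)$, then $\psi(x)=\psi(y)$ for some $y\in H^{p,q-1}(X)$ by \eqref{eq:forget}. Then $\bar y\in F_p^{f+1}$ and $\bar x-\bar y\in F_{p-1}^f$, contrary to the choice of $B_{p,f}$. This proves the claim.

Multiplication by the $x_b$ maps a direct sum of shifted copies of the sequence \eqref{eq:forget} for a point to the sequence for $X$. This map is $\Phi$ on the bigraded terms and an isomorphism on the singular terms. It is injective, so its cokernel is exact. In other words, $\rho$ acts bijectively on $Q$, and $Q$ is the cokernel of $\rho^{-1}\Phi$.

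Taking the colimit of Lemma \ref{lem:MV} along $\rho$ gives, with $f=p-q$,
\[0\to U^{\le f-2}/\pi F\to\big(\rho^{-1}H^{*,*}(X)\big)^{p,q}\to F\cap U^{\ge f}\to0 .\]
The group $(\rho^{-1}L)^{p,q}$ has one basis element $\rho^i\tau^{f'-f}x_b$ for each $b\in B_{p',f'}$ with $f'\ge f$. So it maps isomorphically onto the right-hand term, and $Q^{p,q}$ is isomorphic to the left-hand term.
\end{proof}

\begin{thm}[Freeness Theorem]\label{thm:free}
For a $\Z/2$-CW complex $X$, the module $H^{*,*}(X)$ is free if and only if \textup{(I)} and \textup{(D)} hold. It then has $\dim F_p^f/(F_{p-1}^f+F_p^{f+1})$ generators in degree $(p,p-f)$.
\end{thm}

\begin{proof}
If (I) and (D) hold, then $Q=0$ in Proposition \ref{prop:ses}.

Conversely, suppose that $H^{*,*}(X)$ is free. A class $x\in\ker\lambda_p$ comes from $H_B^p(X,X^G)$. By \eqref{eq:rel}, $x=\beta(y)$ for a class $y$ coming from $H^{*,*}(X,X^G)$, a module on which $\tau$ is invertible. So $y$ is divisible by every power of $\tau$. In a free module this forces the coefficients of $y$ into the bottom cone, so $y$ is killed by a power of $\tau$. Hence $x=0$, which proves (I).

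By Lemma \ref{lem:MV}, $U^{\le f-2}/\pi F$ is a subgroup of $\rho^{-1}H^{*,*}(X)$ that is killed by a power of $\tau$. But $\rho^{-1}H^{*,*}(X)$ is free over $k[\rho^{\pm1},\tau]$. So this subgroup is zero for every $f$, which proves (D).
\end{proof}

\begin{cor}\label{cor:rep}
A $\Rep(\Z/2)$-complex has free cohomology if and only if it satisfies \textup{(D)}. This holds whenever the cells of each fixed-set dimension have bounded dimension, and in particular for all finite dimensional complexes.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:free} with Lemmas \ref{lem:I} and \ref{lem:D}.
\end{proof}

The condition on the cells is the best possible. Consider any wedge of representation spheres in which the spheres of some fixed-set dimension $f$ have unbounded dimension. The reduced classes in $F_p$ are supported on the spheres of dimension at most $p$, while $\tilde H^f(X^G)$ is the full product over the spheres of fixed-set dimension $f$. So (D) fails. This extends the counterexample of \cite{HM}.

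\section{Grassmann Manifolds and Flag Manifolds}\label{sec:flags}

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be nonnegative integers with sum $n$. The \textbf{flag manifold} $\Fl_\alpha(V)$ is the space of orthogonal decompositions $V=W_1\oplus\dots\oplus W_r$ with $\dim W_j=\alpha_j$. Thus $G_m(V)=\Fl_{(m,n-m)}(V)$. A \textbf{word of content $\alpha$} is a word in the letters $1,\dots,r$ in which $j$ occurs $\alpha_j$ times.

We take $V=\R^{n,b}$ and write $a=n-b$. Tensoring $V$ with the sign representation exchanges $a$ and $b$ without changing $\Fl_\alpha(V)$, and the action is trivial if $b=0$. So the following theorem covers all cases.

\begin{thm}\label{thm:flag}
Let $1\le b\le n/2$. Then $H^{*,*}(\Fl_\alpha(\R^{n,b}))$ is free with one generator in degree $(p(u),q(u))$ for each word $u$ of content $\alpha$, where $p$ and $q$ are given by \eqref{eq:p} and \eqref{eq:q}. For the complex and quaternionic flag manifolds of $\R^{n,b}\otimes\C$ and $\R^{n,b}\otimes\mathbb H$, these degrees are multiplied by $2$ and by $4$.
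\end{thm}

By Theorem \ref{thm:free}, we need a basis of $U$ adapted to both filtrations $F_p$ and $U^{\ge f}$. We will construct it from polynomials of small degree that vanish to high order at certain points. In the next three lemmas and the proposition, $a$ and $b$ are any nonnegative integers with sum $n$.

Divide variables $x_1,\dots,x_n$ into blocks of sizes $\alpha_1,\dots,\alpha_r$, and let $\ell(i)$ be the block containing $x_i$. Let $S_\alpha$ be the group of permutations preserving each block, and put $R_\alpha=k[x_1,\dots,x_n]^{S_\alpha}$. Let $A_\alpha(a,b)$ be the quotient of $R_\alpha$ by the ideal generated by the coefficients of
\begin{equation}\label{eq:relation}
\prod_{i=1}^n(T-x_i)-T^a(T-1)^b .
\end{equation}

For $\eta\in\{0,1\}^n$, let $\ord_\eta P$ be the order of vanishing of a polynomial $P$ at $\eta$. Given integers $\mu=(\mu^0_\ell,\mu^1_\ell)_{1\le\ell\le r}$ and $d$, define
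\[\omega^\mu_d(P)=\min_{\eta\in\{0,1\}^n}\Big\{\ord_\eta P+\sum_{i=1}^n\big(\mu^{\eta_i}_{\ell(i)}+d\eta_i\big)\Big\}-db,
\qquad \delta_\ell=\mu^0_\ell-\mu^1_\ell .\]
This function is $S_\alpha$-invariant, and its value on a sum is at least the minimum of its values on the terms. Only the points $\eta$ with exactly $b$ ones will matter in the end. At those points $d$ cancels, so we may choose $d$ separately for each polynomial.

For $g\in k[x]$ put
\[o_{\ell,d}(g)=\min\big(\ord_0g+\mu^0_\ell,\ \ord_1g+\mu^1_\ell+d\big).\]
Define $g_{\ell,0}=1$. Let $g_{\ell,m+1}=x\,g_{\ell,m}$ if the first entry of this minimum for $g_{\ell,m}$ is at most the second, and let $g_{\ell,m+1}=(x-1)g_{\ell,m}$ otherwise. For $\mathbf m=(m_1,\dots,m_n)$, let $\langle\mathbf m\rangle$ be the sum of the distinct $S_\alpha$-translates of $\prod_ig_{\ell(i),m_i}(x_i)$.

\begin{lem}\label{lem:basis}
The distinct $\langle\mathbf m\rangle$ form a basis of $R_\alpha$. If $P$ is a sum of distinct basis elements, then
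\[\deg P=\max\sum_im_i,\qquad\omega_d^\mu(P)=\min\sum_io_{\ell(i),d}(g_{\ell(i),m_i})-db,\]
where the maximum and minimum are taken over the terms of $P$.
\end{lem}

\begin{proof}
Each $g_{\ell,m}$ is monic of degree $m$, which gives the first two assertions.

Embed $k[x]$ in $k[[x]]\times k[[x-1]]$. Give $x^s$ weight $s+\mu^0_\ell$ in the first factor, and give $(x-1)^s$ weight $s+\mu^1_\ell+d$ in the second. Then $o_{\ell,d}(g)$ is the weight of the initial form of $g$. It increases strictly from $g_{\ell,m}$ to $g_{\ell,m+1}$ unless the two entries for $g_{\ell,m}$ are equal. In that case the initial form of $g_{\ell,m}$ has both components nonzero, that of $g_{\ell,m+1}$ has only the second nonzero, and the next step is a strict increase. So the initial forms of the $g_{\ell,m}$ are linearly independent.

Their $n$-fold tensor products are therefore independent as well. These are the initial forms of the products $\prod_ig_{\ell(i),m_i}(x_i)$, expanded simultaneously at all points $\eta$. Thus no cancellation occurs among the terms of least weight in $P$.
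\end{proof}

\begin{lem}\label{lem:lift}
Suppose $a\ge1$ and $\alpha_j\ge1$. Let $\alpha'$ be obtained from $\alpha$ by lowering $\alpha_j$ by one, and let $E_j$ be the product of the variables in block $j$. Setting one variable of block $j$ equal to zero gives a surjection $R_\alpha\to R_{\alpha'}$ and an isomorphism
\[A_\alpha(a,b)/(E_j)\cong A_{\alpha'}(a-1,b).\]
If $d\ge\delta_j$, then every $P\in R_{\alpha'}$ has a preimage $\tilde P$ of the same degree with $\omega^\mu_d(\tilde P)=\omega_d^\mu(P)+\mu^0_j$.
\end{lem}

\begin{proof}
The kernel of $R_\alpha\to R_{\alpha'}$ is $(E_j)$, and \eqref{eq:relation} maps to $T$ times the corresponding polynomial for $(a-1,b)$. This gives the isomorphism.

If $d\ge\delta_j$, then $o_{j,d}(1)=\mu^0_j$ and $g_{j,1}=x$, so $g_{j,m}(0)=0$ for $m\ge1$. Hence a basis element $\langle\mathbf m\rangle$ of $R_{\alpha'}$ is the image of the basis element of $R_\alpha$ obtained by giving the new variable the index $0$. Extend this lift linearly and apply Lemma \ref{lem:basis}.
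\end{proof}

The next lemma uses the relations to achieve the hypothesis $d\ge\delta_j$.

\begin{lem}\label{lem:raise}
Suppose $b\le a+1$ and $d\le\delta_\ell$ for all $\ell$. For every $P\in R_\alpha$ there is $P'\in R_\alpha$, with the same class in $A_\alpha(a,b)$, such that
\[\deg P'\le\deg P,\qquad\omega_d^\mu(P')\ge\omega_{d-1}^\mu(P).\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:basis} we may assume $P=\langle\mathbf m\rangle$, formed with the parameter $d-1$. Since $d-1<\delta_\ell$, we have $g_{\ell,m}=(x-1)h_{\ell,m}$ for $m\ge1$, and
\[o_{\ell,d-1}(g_{\ell,m})=o_{\ell,d}(h_{\ell,m}),\qquad o_{\ell,d-1}(1)=\mu^1_\ell+d-1 .\]
Let $I=\{i:m_i\ge1\}$, let $J$ be its complement, and put $s=|J|$. Then
\begin{equation}\label{eq:omega}
\omega^\mu_{d-1}(P)=\sum_{i\in I}o_{\ell(i),d}(h_{\ell(i),m_i})+\sum_{i\in J}(\mu^1_{\ell(i)}+d)+(b-s)-db .
\end{equation}

Let $\Theta(T)$ be the polynomial quotient of $T^a(T-1)^b$ on division by $\prod_{i\in J}(T-x_i)$. Then $\Theta(1)$ is a symmetric polynomial in the variables of $J$, of degree at most $|I|$. Divide \eqref{eq:relation} by the same polynomial and put $T=1$. As signs do not matter in $k$, this gives
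\begin{equation}\label{eq:swap}
\prod_{i\in I}(x_i-1)-\Theta(1)=\sum_\nu r_\nu c_\nu ,
\end{equation}
where the $r_\nu$ are the coefficients of \eqref{eq:relation} and the $c_\nu$ are symmetric polynomials in the variables of $J$.

We claim that $\Theta(1)$ vanishes to order at least $b-s$ at every $\eta\in\{0,1\}^J$. We may assume $b>s$. Then $\Theta(1)$ is the coefficient of $T^{-1}$ in the expansion at infinity of
\[\frac{T^a(T-1)^{b-1}}{\prod_{i\in J}(T-x_i)} .\]
Substitute $(T-x_i)^{-1}=\sum_{e\ge0}(x_i-\eta_i)^e(T-\eta_i)^{-e-1}$. A monomial of degree $N$ in the $x_i-\eta_i$ is then multiplied by $T^{a-v}(T-1)^{b-1-v'}$, where $v,v'\ge0$ and $v+v'=N+s$. If $N<b-s$, then $v,v'\le b-1\le a$. So this factor is a polynomial and has no $T^{-1}$ term, which proves the claim.

Let $S'\subset S_\alpha$ be the subgroup preserving $I$, and let $Z$ be the sum of the distinct $S'$-translates of $\prod_{i\in I}h_{\ell(i),m_i}(x_i)$. Then
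\[P=\sum_{\sigma\in S_\alpha/S'}\sigma\Big(Z\prod_{i\in I}(x_i-1)\Big),\qquad\text{and we set}\qquad
P'=\sum_{\sigma\in S_\alpha/S'}\sigma\big(Z\,\Theta(1)\big).\]
Clearly $\deg P'\le\deg P$. By \eqref{eq:swap}, $P-P'=\sum_\nu r_\nu\sum_\sigma\sigma(Zc_\nu)$, which lies in the defining ideal of $A_\alpha(a,b)$.

It remains to estimate $\omega_d^\mu(Z\Theta(1))$. At any $\eta$, the variables in $I$ contribute at least the first sum in \eqref{eq:omega}. The variables in $J$ contribute at least the second sum plus $b-s$, by the claim and the inequalities $\mu^0_\ell\ge\mu^1_\ell+d$. Hence $\omega_d^\mu(P')\ge\omega^\mu_{d-1}(P)$.
\end{proof}

A \textbf{counter} is a function on the letters of the form $\ell\mapsto m+[\ell>c]$, with $m\ge0$ and $1\le c\le r$. To \textbf{advance} a counter $\nu$ by a letter $j$ is to replace it by $\nu'_\ell=\nu_j+[\ell>j]$. Then $\nu'_\ell-\nu_\ell=[j>c]+[\ell>j]-[\ell>c]$. This is $1$ if $\ell$ precedes $j$ in the order
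\begin{equation}\label{eq:order}
c,\ c-1,\ \dots,\ 1,\ r,\ r-1,\ \dots,\ c+1,
\end{equation}
and $0$ otherwise.

Fix $\varepsilon\in\{0,1\}^n$ with $a$ zeros and $b$ ones. Call it \textbf{admissible} if, for every $i$, the symbol $\varepsilon_i$ occurs at least $i/2$ times among $\varepsilon_1,\dots,\varepsilon_i$. Given two counters $\mu=(\mu^0,\mu^1)$ and a word $u$, read $u$ from right to left. At position $i$, record the current values of $\mu^0_{u_i}$ and $\mu^1_{u_i}$, and then advance $\mu^{\varepsilon_i}$ by $u_i$. Let $p_\mu(u)$ be the sum of all the recorded numbers, and let $f_\mu(u)$ be the sum of the recorded numbers $\mu^{\varepsilon_i}_{u_i}$.

Write $|\mu|_\alpha=\sum_\ell\alpha_\ell(\mu^0_\ell+\mu^1_\ell)$. Let $\binom n\alpha_y$ denote the Gaussian multinomial coefficient, which is the mod 2 Poincar\'e polynomial of $\Fl_\alpha(\R^n)$.

\begin{prop}\label{prop:span}
Let $\varepsilon$ be admissible and let $\mu$ be a pair of counters. There are polynomials $P_u\in R_\alpha$ and integers $d_u$, indexed by the words of content $\alpha$, such that the $P_u$ span $A_\alpha(a,b)$ and
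\[\deg P_u+|\mu|_\alpha\le p_\mu(u),\qquad\omega^\mu_{d_u}(P_u)\ge f_\mu(u).\]
Moreover $\sum_uy^{p_\mu(u)}=y^{|\mu|_\alpha}\binom n\alpha_y$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The substitution $x_i\mapsto1-x_i$ exchanges $a$ with $b$, $\mu^0$ with $\mu^1$, and $d$ with $-d$. So we may assume $\varepsilon_n=0$. Then $a\ge1$, and $a\ge b$ by admissibility. Put $A=A_\alpha(a,b)$.

Order the letters as in \eqref{eq:order} for the counter $\mu^0$. Let $N_j$ be the product of the $E_\ell$ over the letters $\ell$ preceding $j$, where $E_\ell=1$ for an empty block. The product of all the $E_\ell$ is zero in $A$, because $a\ge1$. So the ideals $N_jA$ filter $A$ with quotients $N_jA/N_jE_jA$. This quotient vanishes if $\alpha_j=0$. Otherwise it is a cyclic module over $A/(E_j)\cong A_{\alpha'}(a-1,b)$. Therefore $A$ is spanned by the elements $N_j\tilde P$, where $\alpha_j\ge1$, the polynomial $P$ runs through a spanning set of $A_{\alpha'}(a-1,b)$, and $\tilde P$ is any preimage of $P$.

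Fix such a $j$, and let $\mu'$ be obtained from $\mu$ by advancing $\mu^0$ by $j$. Then $(\mu')^0_j=\mu^0_j$, and the description of advancing gives
\begin{equation}\label{eq:twist}
\omega_d^\mu(N_j\tilde P)=\omega_d^{\mu'}(\tilde P),\qquad
\deg N_j+|\mu|_\alpha=|\mu'|_{\alpha'}+\mu^0_j+\mu^1_j .
\end{equation}
For a word $u=u'j$ we have
\begin{equation}\label{eq:rec}
p_\mu(u)=p_{\mu'}(u')+\mu^0_j+\mu^1_j,\qquad f_\mu(u)=f_{\mu'}(u')+\mu^0_j .
\end{equation}
Write $\mu^1_\ell=m+[\ell>c']$. The differences $\delta'_\ell$ belonging to $\mu'$ satisfy
\[\delta'_\ell-\delta'_j=[\ell>j]+[j>c']-[\ell>c']\ge0 .\]

By induction, $A_{\alpha'}(a-1,b)$ has a spanning set $P_{u'}$, with integers $d_{u'}$, that satisfies the required bounds for $\mu'$. Since $b\le(a-1)+1$ and $\delta'_j$ is the least of the $\delta'_\ell$, Lemma \ref{lem:raise} lets us increase $d_{u'}$ by one whenever $d_{u'}<\delta'_j$. This preserves both bounds and the class of $P_{u'}$. So we may assume $d_{u'}\ge\delta_j'$.

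Now take the preimage $\tilde P_{u'}$ given by Lemma \ref{lem:lift} for $\mu'$ and $d_{u'}$, and put $P_u=N_j\tilde P_{u'}$ and $d_u=d_{u'}$. The two bounds follow from \eqref{eq:twist} and \eqref{eq:rec}.

The same equations reduce the last assertion to $\binom n\alpha_y=\sum_jy^{\deg N_j}\binom{n-1}{\alpha'}_y$. This holds because $\sum_jy^{\deg N_j}(1-y^{\alpha_j})=1-y^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Let $\varepsilon_i=1$ for $i=1,3,\dots,2b-1$, and let $\varepsilon_i=0$ otherwise. This sequence is admissible. Start both counters at zero, and write $p_0$ and $f_0$ for the resulting statistics.

We first identify these statistics. Let $u^e$ be the subword of $u$ in the positions with $\varepsilon_i=e$. When position $h$ is reached, $\mu^e_\ell$ is the number of descents of the word formed by $\ell$ followed by the part of $u^e$ to the right of $h$. Hence
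\[f_0(u)=\maj(u^0)+\maj(u^1),\]
where $\maj$ is the sum of the positions of the descents of a word.

A descent of $u^e$ that starts at position $i$ of $u$ is counted in $p_0$ once for each $h\le i$. It is counted in $p_0-f_0$ once for each $h<i$ with $\varepsilon_h\ne e$. For $i\le2b-2$ such a descent is $u_i>u_{i+2}$, and the second count is $\lfloor i/2\rfloor$. For $i\ge2b$ it is $u_i>u_{i+1}$, and the second count is $b$. No such descent starts at $2b-1$. The only other contributions compare $u_h$ with the next letter of the opposite subword. They are the terms $[u_h>u_{h+1}]$ for $h\le2b-1$, and they occur in both $p_0$ and $p_0-f_0$. Thus $p_0=p$ and $p_0-f_0=q$.

Let $X=\Fl_\alpha(\R^{n,b})$. Its Borel construction is the flag bundle of a vector bundle over $BG$ with total Stiefel--Whitney class $(1+t)^b$. By the Leray--Hirsch theorem, $H_B^*(X)$ surjects onto $H^*(X)$ and is generated by $t$ and the classes $w_i(W_j)$. These satisfy $\prod_jw(W_j)=(1+t)^b$. By Lemma \ref{lem:fd}, (I) holds and $F=U$, so $H^{*,*}(X)$ is free.

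Send the elementary symmetric polynomials of block $j$ to the classes $w_i(W_j)$, restrict to $X^G$, and put $t=1$. This gives a surjection $A_\alpha(a,b)\to U$ that carries polynomials of degree at most $p$ into $F_p$.

The fixed set is the disjoint union of the manifolds $\Fl_{\alpha^0}(\R^a)\times\Fl_{\alpha^1}(\R^b)$ with $\alpha^0+\alpha^1=\alpha$. On such a component, $W_j$ splits into a part with trivial action and a part with sign action, of rank $\alpha^1_j$. By the splitting principle, $P$ restricts there to $P(\eta+z)$. Here the $z_i$ are the Stiefel--Whitney roots of these parts, of degree one, and $\eta$ has $\alpha^1_j$ ones in block $j$. This $\eta$ has $b$ ones in all, so $\ord_\eta P\ge\omega^0_d(P)$ for every $d$. Therefore the polynomials $P_u$ of Proposition \ref{prop:span} give elements of $F_{p(u)}\cap U^{\ge f_0(u)}$ that span $U$.

The number of words is $\dim H^*(X)=\dim U$, so these elements form a basis. By the last assertion of Proposition \ref{prop:span}, the number of words with $p(u)\le p$ is $\dim H^{\le p}(X)=\dim F_p$. By MacMahon's theorem \cite{Mac}, the generating function of $\maj$ on words of a given content is the Gaussian multinomial coefficient. Hence
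\[\sum_uy^{f_0(u)}=\sum_{\alpha^0+\alpha^1=\alpha}\binom a{\alpha^0}_y\binom b{\alpha^1}_y ,\]
which is the Poincar\'e polynomial of $X^G$. So the number of words with $f_0(u)\ge f$ is $\dim U^{\ge f}$.

It follows that $F_p$ and $U^{\ge f}$ are each spanned by a subset of our basis. Thus $F_p^f$ is spanned by the $P_u$ with $p(u)\le p$ and $f_0(u)\ge f$, and Theorem \ref{thm:free} gives one generator in degree $(p(u),q(u))$ for each $u$.

In the complex and quaternionic cases put $\kappa=2$ and $\kappa=4$. The same argument applies with $w_{\kappa i}$ in place of $w_i$ and $t^\kappa$ in place of $t$. This stretches both filtrations by the factor $\kappa$.
\end{proof}

For example, for $G_2(\R^{4,2})$ the words $1122$, $1212$, $2112$, $2121$, $1221$, $2211$ give the degrees $(0,0)$, $(1,1)$, $(2,1)$, $(2,2)$, $(3,2)$, $(4,2)$, as found in \cite{K}. For $G_3(\R^{7,2})$ the algorithm of \cite{H2} leaves two candidates. Recording a generator of degree $(p,q)$ as $x^py^q$, Theorem \ref{thm:flag} gives
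\begin{multline*}
1+(x+x^2)y+(x^2+3x^3+4x^4+2x^5+x^6)y^2+(2x^5+4x^6+3x^7+x^8)y^3\\
+(x^7+3x^8+3x^9+2x^{10})y^4+(x^{11}+x^{12})y^5 .
\end{multline*}

The statistics above have close relatives in combinatorics. For $b=1$, $p$ is the major index and $q$ is the number of descents. The products of the $N_j$ are modeled on the descent monomials of Garsia and Stanton \cite{GS}. For $n=2b$, the statistic $p$ is the $2$-major index of Assaf \cite{As}, and $p-2f_0$ and $f_0$ are the statistics of Haglund, Haiman and Loehr \cite{HHL} for two columns of height $b$. In that case the generating polynomial is therefore the coefficient of $z^\alpha$ in the modified Macdonald polynomial $\widetilde H_{(2^b)}(z;xy,x^2y)$. These works suggested the form of \eqref{eq:p} and \eqref{eq:q}. A related filtration in characteristic zero, on Garsia--Haiman modules with two rows, is studied in \cite{KM}.

\section{Other Groups}\label{sec:groups}

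In this section $G$ is a finite group, $\ell$ is a prime, $k=\Z/\ell$, and $P$ is a Sylow $\ell$-subgroup. Hogle and May \cite{HM} gave a $\Rep(\Z/3)$-complex whose cohomology is not free, and the complex used below is modeled on theirs. Obstacles to extending the even-cell theorems to groups of order $\ell^2$ are mentioned in \cite{BaG}.

Let $\mathcal D(G)$ be the homotopy category of $H\underline k$-modules in genuine $G$-spectra. Write $C(X)=H\underline k\wedge X$ for a based $G$-space $X$, and write $S^\gamma$ for $H\underline k\wedge S^\gamma$, where $\gamma\in RO(G)$. Then $\tilde H^\gamma(X)=\Hom(C(X),S^\gamma)$. We use the following results of Fuhrmann \cite{Fu} and of Balmer and Gallauer \cite[Theorem 5.12]{BG}.
\begin{enumerate}
\item The compact objects of $\mathcal D(G)$ form the bounded homotopy category of summands of finitely generated permutation $kG$-modules. In particular they satisfy the Krull--Schmidt theorem.
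\item For each $\ell$-subgroup $K$ there is an exact symmetric monoidal functor $\Psi^K\colon\mathcal D(G)\to\mathcal D(N_G(K)/K)$ with $\Psi^KC(X)=C(X^K)$.
\item A map of compact objects is an isomorphism if, after each $\Psi^K$, it induces an isomorphism on underlying homology.
\end{enumerate}
Each $S^\gamma$ has endomorphism ring $k$, and so is indecomposable.

\begin{thm}
Every finite $\Rep(G)$-complex has free $RO(G)$-graded cohomology with $\underline{\Z/\ell}$ coefficients if and only if $|P|\le2$.
\end{thm}

\begin{proof}
Suppose $|P|=1$. Then $kG$ is semisimple, so by (1) the object $C(X_+)$ is the sum of its homology groups. These are subquotients of the cellular chain groups, and hence are sums of orientation characters of representations. Each such character, placed in any degree, is an object $S^\gamma$. So the cohomology is free.

Suppose $|P|=2$. The assignment $K\mapsto H_K^\gamma(pt)$ is a cohomological Mackey functor, so restriction identifies its value at $G$ with the stable elements of its value at $P$. The values at $P$ and at the trivial group have order at most $2$, so every element is stable. By the five lemma, restriction $H^\gamma_G(X)\to H^\gamma_P(X)$ is then an isomorphism for every finite $\Rep(G)$-complex $X$. The determinant of the regular representation of $G$ is nontrivial on $P$, so $RO(G)\to RO(P)$ is surjective. A basis for $P$, which exists by Corollary \ref{cor:rep}, therefore lifts to a basis for $G$.

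Now suppose $|P|>2$. Let $V=\C[G]$, of real dimension $n=2|G|$. Collapse the complement of a small disk in the free part of $S(V)/G$. This gives an invariant map $\varphi\colon S(V)\to S^{n-1}$ of degree $|G|$. Let $X=S^{n-1}\cup_\varphi D(V)$, so that there is a triangle
\[S^{n-1}\to C(X)\to S^V\xrightarrow{c}S^n .\]
The action on $V$ preserves orientation and is free outside a set of codimension at least two. So for $K\le G$ we have $\tilde H^n(S^V/K;k)\cong k$, and the restriction of $c$ to $K$ is $|G:K|$ times a generator. Thus the triangle splits over every proper subgroup of $P$, but not over $P$. For $K\ne1$ the map $\varphi$ is constant on $S(V^K)$, so
\begin{equation}\label{eq:fix}
X^K=S^{n-1}\vee S^{V^K},\qquad\dim V^K=n/|K|<n-1 .
\end{equation}

Assume that $X$ has free cohomology. A basis gives a map from a sum of objects $S^\gamma$ to the dual of $C(X_+)$ that is an isomorphism on every $\Hom(S^\gamma,-)$. Both objects lie in the localizing subcategory generated by the $S^\gamma$, so this map is an isomorphism. Comparing underlying homology and cancelling the base point, we get
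\[C(X)\cong S^\gamma\oplus S^{\gamma'},\qquad\dim\gamma=n-1,\quad\dim\gamma'=n .\]

Restrict to $P$. We claim that $\dim\gamma^K=n-1$ for all $K\le P$. If $K$ is a proper subgroup, the triangle splits over $K$. Then $S^\gamma\cong S^{n-1}$ over $K$ by Krull--Schmidt, and we apply $\Psi^K$.

For $K=P$ there are two cases. If $|P|$ is an odd prime, then $\dim\gamma^P\equiv\dim\gamma\pmod 2$. By \eqref{eq:fix}, $\dim\gamma^P$ is either $n-1$ or the even number $n/|P|$, so it is $n-1$. Otherwise $P$ has a normal subgroup $K$ that is proper and nontrivial. By \eqref{eq:fix},
\[S^{\gamma^K}\oplus S^{(\gamma')^K}\cong S^{n-1}\oplus S^{V^K}\quad\text{in }\mathcal D(P/K).\]
Since $\dim\gamma^K=n-1$, Krull--Schmidt gives $S^{\gamma^K}\cong S^{n-1}$. Applying $\Psi^{P/K}$ proves the claim.

For each $K\le P$, the group $H_{n-1}(X^K;k)$ is one dimensional and is generated by the sphere $S^{n-1}$. By the claim, it maps isomorphically to the homology of the summand $S^{\gamma^K}$. So the composite $S^{n-1}\to C(X)\to S^\gamma$ is an isomorphism over $P$, by (3). This splits the triangle over $P$, a contradiction.
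\end{proof}

\end{document}
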